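\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{On product sets and doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a product of two Borel sets has positive measure for every doubling measure whenever both factors do. More precisely, the critical doubling constant at which the product can become null is the smaller of the critical constants of the factors. The proof rests on a density theorem which is uniform over all measures with a given doubling constant. For non-measurable sets the product theorem fails.
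\end{abstract}

\maketitle

\section{Introduction and notation}

This paper concerns the size of Cartesian products as measured by doubling measures. All our cubes are closed and have sides parallel to the axes. We call two cubes \emph{neighbours} if they intersect and have equal side length. For $C\ge1$, let $\D_C=\D_C(\R^d)$ be the family of measures $\mu$ on $\R^d$ such that
\begin{equation}\label{eq:def}
0<\mu(I)\le C\mu(I')<\infty\qquad\text{for all neighbours }I,I'.
\end{equation}
The members of $\bigcup_C\D_C$ are the \emph{doubling measures}. A set is \emph{fat} if it has positive measure for each of them, and \emph{thin} if it is null for each of them. On the line, the fat sets are those which no quasisymmetric homeomorphism maps to a set of zero length, see \cite{sw}, \cite[\S13]{he}.

Fatness is well understood for sets with a regular gap structure. By the results of Wu \cite{wu}, Staples and Ward \cite{sw}, and Buckley, Hanson, and MacManus \cite{bhm}, a middle interval Cantor set with relative gap lengths $\alpha_n$ is fat exactly when $\sum\alpha_n^p<\infty$ for all $p>0$. Han, Wang, and Wen \cite{hww} treated uniform Cantor sets, and Cs\"ornyei and Suomala \cite{cs} treated Cantor sets without symmetries. For metric spaces, see \cite{ors} and \cite{o}.

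Cartesian products were studied by Wang, Wen, and Wen \cite{www}. For Borel sets $A\subset\R^n$ and $B\subset\R^m$, there are four statements to consider:
\begin{enumerate}[(I)]
\item If $A\times B$ is thin, then $A$ or $B$ is thin.
\item If $A$ or $B$ is thin, then $A\times B$ is thin.
\item If $A\times B$ is fat, then $A$ and $B$ are fat.
\item If $A$ and $B$ are fat, then $A\times B$ is fat.
\end{enumerate}
The first three follow by forming product measures and marginals. Statement (IV) holds for uniform Cantor sets \cite{www}, where the gaps can be estimated one generation at a time. To the best of our knowledge, it has remained open for general sets, even for compact subsets of the line. The difficulty is that the conditional measures of a doubling measure need not be doubling, so that Fubini's theorem does not help. Ojala and Rajala \cite{or} showed that a doubling measure may even charge the graph of a continuous function.

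We prove (IV), and we do so without any loss in the doubling constant. Define the \emph{fatness index} of $A\subset\R^d$ by
\[
\Phi(A)=\inf\{C\ge1:\ \mu(A)=0\text{ for some }\mu\in\D_C(\R^d)\},
\]
where $\inf\emptyset=\infty$. Thus $A$ is fat if and only if $\Phi(A)=\infty$. Our main result is the following.

\begin{thm}\label{thm:product}
If $A\subset\R^n$ and $B\subset\R^m$ are Borel sets, then
\[
\Phi(A\times B)=\min\{\Phi(A),\Phi(B)\}.
\]
In particular, a product of fat Borel sets is fat.
\end{thm}

We deduce this from a density theorem. Let $Q(x,r)$ be the cube with centre $x$ and side length $r$. We say that $x\in\R^d$ is a \emph{$C$-density point} of $A$ if
\[
\lim_{r\to0}\ \sup_{\mu\in\D_C}\frac{\mu(Q(x,r)\setminus A)}{\mu(Q(x,r))}=0 .
\]

\begin{thm}\label{thm:density}
If $A\subset\R^d$ is a Borel set and $1\le C<\Phi(A)$, then $A$ has a $C$-density point.
\end{thm}

\begin{rems}
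\emph{a)} Lebesgue's theorem gives a density point for each $\mu\in\D_C$ separately. But $\D_C$ contains mutually singular measures when $C>1$, so it gives no common point, and no uniform rate.\\
\emph{b)} The range of $C$ cannot be enlarged beyond $\Phi(A)$, since a set with a $C$-density point has positive measure for all $\mu\in\D_C$.
\end{rems}

The construction behind Theorem \ref{thm:density} comes from the proof of \cite[Theorem 1.3]{cs}. There, the mass of every construction interval is made to decay like a fixed power $t^p$ of the distance to its end points. As a result, the redistributions inside adjacent intervals do not interfere, and the measure is still doubling after infinitely many generations. We use such a power profile to plant an \emph{arbitrary} doubling measure in a cube. Two further steps remove the loss in the constant. We plant only a small multiple of the measure, and between generations we smooth the measure outside a compact set, so that the next generation is planted on a nearly constant density. Letting many scales pass between successive modifications is a familiar device, see for instance \cite{or}.

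In Section \ref{sec:products} we derive Theorem \ref{thm:product} and determine how all six size classes of \cite{bhm} and \cite{www} behave under products. Theorem \ref{thm:density} is proved in Section \ref{sec:proof}. In Section \ref{sec:further} we obtain a companion formula for unions, and we show that (IV) is false for non-measurable sets.

It remains to fix some notation. Measures are Borel regular outer measures, $\mu|_E$ is the restriction of $\mu$ to $E$, and $\Le$ is Lebesgue measure. Distances are taken in the maximum norm. A cube $Q$ has side length $\ell(Q)$, and $tQ$ is the concentric cube of side length $t\ell(Q)$. Cubes are \emph{non-overlapping} if their interiors are disjoint. We write $a\lesssim b$ if $a\le cb$, where $c$ depends only on the dimensions and on the doubling constants under discussion.

We use two standard properties of $\mu\in\D_C(\R^d)$. Iterating the estimate $\mu(2I)\le2^dC\mu(I)$, we find $p=p(d,C)>0$ such that
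\begin{equation}\label{eq:growth}
\Bigl(\frac{\ell(I)}{\ell(Q)}\Bigr)^p\mu(Q)\lesssim\mu(I)\qquad\text{if }I\cap Q\ne\emptyset\text{ and }\ell(I)\le\ell(Q).
\end{equation}
Secondly, doubling measures on length spaces have the annular decay property \cite{bu}. Thus, for all cubes $Q$,
\begin{equation}\label{eq:shell}
\mu\bigl((1+t)Q\setminus(1-t)Q\bigr)\le\omega(t)\mu(Q),
\end{equation}
where $\omega$ depends only on $d$ and $C$, and $\omega(t)\to0$ as $t\to0$. In particular, boundaries of cubes are null.

Finally, $\M_C(Q)$ denotes the family of finite non-zero measures $\nu$ on a cube $Q$ for which
\[
\nu(I)\le Ce^{\ell(I)/\ell(Q)}\nu(I')\qquad\text{for all neighbours }I,I'\subset Q.
\]
It contains $\mu|_Q$ for all $\mu\in\D_C$. As $Q$ is a union of $2^d$ neighbours of $\frac12Q$, we have
\begin{equation}\label{eq:core}
\nu(Q)\le2^deC\,\nu(\tfrac12Q)\qquad\text{for }\nu\in\M_C(Q).
\end{equation}

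\section{Results for product sets}\label{sec:products}

In this section we take Theorem \ref{thm:density} and Lemma \ref{lemma:plant} for granted. Their proofs do not depend on it. We first check that passing to a marginal costs arbitrarily little in the doubling constant.

\begin{lemma}\label{lemma:marginal}
Let $1\le C<C'$ and $\mu\in\D_C(\R^{n+m})$, and let $Q\subset\R^n$ and $R\subset\R^m$ be cubes of equal side length. Then there is $\lambda\in\D_{C'}(\R^n)$ such that
\[
\frac{\mu(E\times R)}{\mu(Q\times R)}\le c\,\frac{\lambda(E)}{\lambda(Q)}
\]
for all Borel sets $E\subset Q$, where $c=c(n,m,C,C')$.
\end{lemma}

\begin{proof}
Let $b$ be the centre of $R$, put $w(y)=e^{-|y-b|/\ell(2Q)}$, and define
\[
\nu(E)=\int_{E\times\R^m}w(y)\,d\mu(x,y)\qquad\text{for }E\subset2Q.
\]
By \eqref{eq:growth}, $\mu(2^kQ\times2^kR)\lesssim2^{kp}\mu(Q\times R)$. Summing over the sets $2^{k+1}R\setminus2^kR$ gives $\nu(2Q)\lesssim\mu(Q\times R)$. Since $w\ge e^{-1/4}$ on $R$, we also have $\mu(E\times R)\lesssim\nu(E)$.

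Let $I,I'\subset2Q$ be neighbours of side length $s$, and tile $\R^m$ by cubes $J$ of the same side length. Then $I\times J$ and $I'\times J$ are neighbours, and $\sup_Jw\le e^{s/\ell(2Q)}\inf_Jw$. Summing over $J$, we get $\nu(I)\le Ce^{s/\ell(2Q)}\nu(I')$. Hence $\nu\in\M_C(2Q)$.

Lemma \ref{lemma:plant}, applied to $\Le$ and the single cube $2Q$, now gives $\lambda\in\D_{C'}(\R^n)$ with $\lambda(E)\ge\kappa\lambda(2Q)\nu(E)/\nu(2Q)$ for $E\subset Q$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
If $\mu\in\D_C(\R^n)$ and $\mu(A)=0$, then $\mu\times\Le$ belongs to $\D_C(\R^{n+m})$ and vanishes on $A\times B$. By symmetry, $\Phi(A\times B)\le\min\{\Phi(A),\Phi(B)\}$.

For the converse, we may assume that the minimum exceeds $1$. Let $1\le C<C'<\min\{\Phi(A),\Phi(B)\}$. By Theorem \ref{thm:density}, the sets $A$ and $B$ have $C'$-density points $a$ and $b$. Put $Q=Q(a,r)$ and $R=Q(b,r)$. We have
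\[
(Q\times R)\setminus(A\times B)=\bigl((Q\setminus A)\times R\bigr)\cup\bigl(Q\times(R\setminus B)\bigr).
\]
Applying Lemma \ref{lemma:marginal} in each variable, we get for all $\mu\in\D_C(\R^{n+m})$ that
\[
\frac{\mu\bigl((Q\times R)\setminus(A\times B)\bigr)}{\mu(Q\times R)}
\lesssim\sup_{\lambda\in\D_{C'}(\R^n)}\frac{\lambda(Q\setminus A)}{\lambda(Q)}
+\sup_{\lambda\in\D_{C'}(\R^m)}\frac{\lambda(R\setminus B)}{\lambda(R)}.
\]
The right-hand side tends to $0$ with $r$. Thus $(a,b)$ is a $C$-density point of $A\times B$, and $\Phi(A\times B)\ge C$.
\end{proof}

Let $\Theta(A)$ be the infimum of those $C\ge1$ for which $\mu(A)>0$ for some $\mu\in\D_C$. With the normalisation \eqref{eq:def}, the six classes of \cite{bhm} and \cite{www} are, in increasing order of size:
\begin{center}
\begin{tabular}{ll}
very thin & $\Theta(A)=\infty$,\\
fairly thin & $1<\Theta(A)<\infty$,\\
minimally thin & $\Theta(A)=1$ and $\Le(A)=0$,\\
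minimally fat & $\Phi(A)=1$ and $\Le(A)>0$,\\
fairly fat & $1<\Phi(A)<\infty$,\\
very fat & $\Phi(A)=\infty$.
\end{tabular}
\end{center}

\begin{cor}
The class of a product of finitely many Borel sets is the lowest of the classes of its factors.
\end{cor}

\begin{proof}
It is enough to consider two factors. The product of a measure in $\D_{C_1}$ and a measure in $\D_{C_2}$ lies in $\D_{C_1C_2}$. If $\mu(A\times B)>0$ for some $\mu\in\D_C$, then $\mu((A\cap Q)\times R)>0$ for some unit cubes $Q$ and $R$, and Lemma \ref{lemma:marginal} gives $\Theta(A)\le C$. Therefore
\[
\max\{\Theta(A),\Theta(B)\}\le\Theta(A\times B)\le\Theta(A)\Theta(B).
\]
Together with Fubini's theorem and Theorem \ref{thm:product}, this shows that each of the conditions $\Theta<\infty$, $\Theta=1$, $\Le>0$, $\Phi>1$, and $\Phi=\infty$ holds for $A\times B$ exactly when it holds for both $A$ and $B$.
\end{proof}

We also note that fatness is automatically quantitative. This is not a matter of compactness, because $\mu\mapsto\mu(A)$ need not be lower semicontinuous.

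\begin{cor}
If $A\subset\R^d$ is a Borel set and $1\le C<\Phi(A)$, then there is $c>0$ such that $\mu(A)\ge c\,\mu([0,1]^d)$ for all $\mu\in\D_C$.
\end{cor}

\begin{proof}
Theorem \ref{thm:density} gives a fixed cube $Q$ with $\mu(A)\ge\mu(Q)/2$ for all $\mu\in\D_C$. Now use \eqref{eq:growth}.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:proof}

The first lemma plants given measures in given cubes.

\begin{lemma}\label{lemma:plant}
For $1\le C<C'$, there is $\kappa=\kappa(d,C,C')>0$ with the following property. Let $\mu\in\D_C(\R^d)$, let $\Q$ be a countable family of non-overlapping cubes with union $U$, and let $\nu_Q\in\M_C(Q)$ for $Q\in\Q$. Then there is $\lambda\in\D_{C'}(\R^d)$ which agrees with $\mu$ outside $U$ and satisfies
\[
\lambda(Q)=\mu(Q),\qquad\lambda(E)\ge\kappa\,\mu(Q)\,\frac{\nu_Q(E)}{\nu_Q(Q)}
\]
for all $Q\in\Q$ and all Borel sets $E\subset\frac12Q$.
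\end{lemma}

\begin{proof}
Let $p$ be the exponent in \eqref{eq:growth}. On each $Q\in\Q$, define
\[
\psi_Q(x)=\Bigl(\frac{\dist(x,\partial Q)}{\ell(Q)}\Bigr)^p,\qquad
d\sigma_Q=\frac{\mu(Q)}{\int\psi_Q\,d\nu_Q}\,\psi_Q\,d\nu_Q,
\]
and let $\sigma=\sum_Q\sigma_Q$. We have $\psi_Q\le1$ on $Q$ and $\psi_Q\ge4^{-p}$ on $\frac12Q$. By \eqref{eq:core},
\begin{equation}\label{eq:norm}
\nu_Q(Q)\lesssim\int\psi_Q\,d\nu_Q\le\nu_Q(Q).
\end{equation}

\begin{claim}\label{claim:sigma}
There is $M=M(d,C,C')$ such that $\sigma(I)\le C'\sigma(I')+M\mu(I)$ for all neighbours $I,I'$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:sigma}]
Fix $L\ge1$ so large that $Ce^{1/L}(1+2/L)^p\le C'$, and let $s=\ell(I)$.

Suppose first that $I\cup I'$ lies in some $Q\in\Q$, at distance at least $Ls$ from $\partial Q$. Then $s/\ell(Q)\le1/L$, and $\psi_Q$ varies on $I\cup I'$ by a factor of at most $(1+2/L)^p$. Hence $\sigma(I)\le C'\sigma(I')$.

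Suppose now that this is not the case. The cubes $Q\in\Q$ that meet $I$ and have $\ell(Q)\le s$ lie in $3I$. They contribute at most $\mu(3I)\lesssim\mu(I)$ to $\sigma(I)$. Each larger cube $Q\in\Q$ that meets $I$ contains a subcube of $3I$ of side length $s$, so there are at most $3^d$ of them. For such a cube, every point of $I\cap Q$ is within distance $(L+2)s$ of $\partial Q$. Using \eqref{eq:norm} and then \eqref{eq:growth}, we get
\[
\sigma_Q(I)\lesssim\Bigl(\frac{(L+2)s}{\ell(Q)}\Bigr)^p\mu(Q)\lesssim\mu(I).\qedhere
\]
\end{proof}

Choose $0<\varepsilon<1$ with $C(1+\varepsilon M)\le C'(1-\varepsilon)$, and put
\[
\lambda=\mu-\varepsilon\mu|_U+\varepsilon\sigma.
\]
For neighbours $I,I'$, Claim \ref{claim:sigma} gives
\[
\lambda(I)\le(1+\varepsilon M)\mu(I)+\varepsilon C'\sigma(I')
\le C'\bigl((1-\varepsilon)\mu(I')+\varepsilon\sigma(I')\bigr)\le C'\lambda(I').
\]
Thus $\lambda\in\D_{C'}$. Since $\sigma(Q)=\mu(Q)$, the remaining assertions follow from \eqref{eq:norm}, with $\kappa=4^{-p}\varepsilon$.
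\end{proof}

The second lemma restores a continuous density outside a compact set.

\begin{lemma}\label{lemma:smooth}
Let $\mu\in\D_C(\R^d)$, let $K\subset\R^d$ be compact, and let $\eta>0$. There is a positive continuous function $g$ on $\R^d\setminus K$ such that the measure
\[
\mu'=\mu|_K+g\,\Le|_{\R^d\setminus K}
\]
belongs to $\D_{(1+\eta)C}$, and $(1+\eta)^{-1}\le\mu'(P)/\mu(P)\le1+\eta$ for all unit cubes $P$.
\end{lemma}

\begin{proof}
For a small $\tau>0$, put
\[
t(x)=\tau\min\{1,\dist(x,K)\},\qquad g(x)=t(x)^{-d}\mu\bigl(Q(x,t(x))\bigr).
\]
The function $t$ is $\tau$-Lipschitz, and $g$ is positive and continuous outside $K$. Below, $o(1)$ refers to $\tau\to0$ and is uniform in the cubes and points considered. Let $I,I'$ be neighbours of side length $s$, and pick $z\in I\cap I'$.

\emph{Case a:} $t(z)\le\sqrt\tau\,s$. This includes the case $s=1$. Now $t\le2\sqrt\tau\,s$ on $I$. By Fubini's theorem, $\int_{I\setminus K}g\,d\Le=\int h\,d\mu$, where
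\[
h(y)=\int_{I\cap V_y}t(x)^{-d}\,dx,\qquad V_y=\{x\notin K:\ |x-y|\le t(x)/2\}.
\]
The Lipschitz bound shows that $V_y=\emptyset$ for $y\in K$. For $y\notin K$, it shows that $t=(1+o(1))t(y)$ on $V_y$ and that
\[
Q\bigl(y,(1-\tau)t(y)\bigr)\subset V_y\subset Q\bigl(y,(1+\tau)t(y)\bigr).
\]
Consequently, $h\le1+o(1)$ everywhere, $h=1+o(1)$ on $(1-4\sqrt\tau)I\setminus K$, and $h$ vanishes on $K$ and outside $(1+2\sqrt\tau)I$. By \eqref{eq:shell},
\[
\mu'(I)=\mu(I\cap K)+\int h\,d\mu=(1+o(1))\mu(I).
\]
The same holds for $I'$, so $\mu'(I)\le(1+o(1))C\mu'(I')$.

\emph{Case b:} $t_0:=t(z)>\sqrt\tau\,s$. On $I\cup I'$ we have $|t-t_0|\le\tau s<\sqrt\tau\,t_0$. Hence $I\cup I'$ avoids $K$, and by \eqref{eq:shell}, $g(x)=(1+o(1))t_0^{-d}\mu(Q(x,t_0))$ on this set. Integrating, we obtain
\[
\mu'(I)=(1+o(1))\,t_0^{-d}\int_{Q(0,t_0)}\mu(I+y)\,dy,
\]
and likewise for $I'$. As $I+y$ and $I'+y$ are neighbours, we again have $\mu'(I)\le(1+o(1))C\mu'(I')$.
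\end{proof}

For a Borel set $A$ and a cube $Q$, denote
\[
v_C(A,Q)=\sup_{\mu\in\D_C}\frac{\mu(\frac12Q\setminus A)}{\mu(Q)}.
\]
The next proposition is the main step. It assembles measures that avoid a fixed part of $A$ in individual cubes into one measure that avoids all of $A$.

\begin{prop}\label{prop:glue}
Let $A\subset\R^d$ be a Borel set and $C\ge1$. If there is $\varepsilon>0$ such that $v_C(A,Q)>\varepsilon$ for all cubes $Q$, then $\Phi(A)\le C$.
\end{prop}

\begin{proof}
By inner regularity, for each cube $Q$ we may fix $\nu_Q\in\D_C$ and a compact set $K_Q\subset\frac12Q\setminus A$ with $\nu_Q(K_Q)>\varepsilon\nu_Q(Q)$. Fix $C'>C$, and let $\kappa=\kappa(d,C,C')$ be the constant of Lemma \ref{lemma:plant}. Choose $\eta_i>0$ with $\Pi=\prod_{i\ge0}(1+\eta_i)^2<\infty$, and put $C_i=C'\prod_{j<i}(1+\eta_j)^2$. Let $\mathcal P_i$ be the family of unit cubes with integer vertices contained in $[-i,i]^d$.

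We construct compact sets $K_0\subset K_1\subset\dots\subset\R^d\setminus A$ and measures $\mu_i$ such that:
\begin{enumerate}[(i)]
\item $\mu_i\in\D_{C_i}$, and outside $K_i$ the measure $\mu_i$ has a positive continuous density $g_i$;
\item $\mu_{i+1}|_{K_i}=\mu_i|_{K_i}$;
\item $(1+\eta_i)^{-2}\le\mu_{i+1}(P)/\mu_i(P)\le(1+\eta_i)^2$ for all unit cubes $P$;
\item $\mu_{i+1}(P\cap K_{i+1}\setminus K_i)\ge\frac14\kappa\varepsilon\,\mu_i(P\setminus K_i)$ for all $P\in\mathcal P_i$.
\end{enumerate}
Start with $K_0=\emptyset$ and $\mu_0=\Le$. Suppose that $K_i$ and $\mu_i$ are given. Choose a finite union $U$ of dyadic cubes, disjoint from $K_i$, such that $\mu_i(P\cap U)\ge\frac12\mu_i(P\setminus K_i)$ for all $P\in\mathcal P_i$. Divide $U$ into dyadic cubes of a small side length $r<1$, and call this family $\Q$.

We apply Lemma \ref{lemma:plant} to $\Le$, not to $\mu_i$, with the measures $\nu_Q|_Q$. This gives $\lambda\in\D_{C'}$ which agrees with $\Le$ outside $U$ and satisfies $\lambda(Q)=\Le(Q)$ and $\lambda(K_Q)\ge\kappa\varepsilon\Le(Q)$ for $Q\in\Q$. Define
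\[
\widetilde\mu=\mu_i|_{K_i}+g_i\,\lambda|_{\R^d\setminus K_i}.
\]
Then $\widetilde\mu$ agrees with $\mu_i$ outside $U$.

\begin{claim}\label{claim:step}
If $r$ is small enough, then $\widetilde\mu\in\D_{(1+\eta_i)C_i}$, the ratio $\widetilde\mu(P)/\mu_i(P)$ lies between $(1+\eta_i)^{-1}$ and $1+\eta_i$ for all unit cubes $P$, and $\widetilde\mu(K_Q)\ge\frac12\kappa\varepsilon\mu_i(Q)$ for all $Q\in\Q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:step}]
Here $o(1)$ refers to $r\to0$, with $\mu_i$ and $U$ fixed, and is uniform in the cubes considered. The function $\log g_i$ is uniformly continuous on a compact neighbourhood of $U$ that avoids $K_i$. Thus $g_i$ is constant up to a factor $1+o(1)$ on any set of diameter at most $2\sqrt r$ that meets $U$. This gives the last assertion, as well as $\widetilde\mu(Q)=(1+o(1))\mu_i(Q)$ for $Q\in\Q$.

Let $I,I'$ be neighbours of side length $s$. Suppose first that $s\ge\sqrt r$. The cubes of $\Q$ that meet $I$ lie in $(1+2\sqrt r)I$, and those that meet $(1-2\sqrt r)I$ lie in $I$. Hence
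\[
(1-o(1))\,\mu_i\bigl((1-2\sqrt r)I\bigr)\le\widetilde\mu(I)\le(1+o(1))\,\mu_i\bigl((1+2\sqrt r)I\bigr).
\]
By \eqref{eq:shell}, $\widetilde\mu(I)=(1+o(1))\mu_i(I)$, and the same holds for $I'$. This proves the assertion on unit cubes and gives $\widetilde\mu(I)\le(1+o(1))C_i\widetilde\mu(I')$.

Suppose next that $s<\sqrt r$. If $I\cup I'$ avoids $U$, then $\widetilde\mu=\mu_i$ on this set. If it meets $U$, then it avoids $K_i$, and $g_i$ is constant on it up to a factor $1+o(1)$. As $\lambda\in\D_{C'}$, we get $\widetilde\mu(I)\le(1+o(1))C'\widetilde\mu(I')$. Since $C'\le C_i$, the claim follows.
\end{proof}

Fix such an $r$ and put $K_{i+1}=K_i\cup\bigcup_{Q\in\Q}K_Q$. Let $\mu_{i+1}$ be the measure obtained by applying Lemma \ref{lemma:smooth} to $\widetilde\mu$, $K_{i+1}$, and $\eta_i$. It agrees with $\widetilde\mu$ on $K_{i+1}$, so (i)--(iv) follow from Claim \ref{claim:step} and the choice of $U$.

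By (ii), the measures $\mu_i|_{K_i}$ increase to a measure $\mu$, and $\mu(A)=0$. Let $P$ be a unit cube with integer vertices. By (iii), $\Pi^{-1}\le\mu_i(P)\le\Pi$ for all $i$. Summing (iv), we get
\[
\tfrac14\kappa\varepsilon\sum_{i\,:\,P\in\mathcal P_i}\mu_i(P\setminus K_i)\le\mu(P)\le\Pi.
\]
Thus $\mu_i(P\setminus K_i)\to0$. It follows that $\mu_i(I)\to\mu(I)$ for every cube $I$. In particular $\mu\ne0$, and (i) yields $\mu\in\D_{\Pi C'}$. Since $\Pi C'$ may be taken arbitrarily close to $C$, we conclude that $\Phi(A)\le C$.
\end{proof}

So far we know that $C<\Phi(A)$ forces $v_C(A,Q)$ to be small for some cubes $Q$. The next lemma makes it small at all fine scales, on a part of $A$ to which the argument can be applied again. It is essential here that Proposition \ref{prop:glue} loses nothing in the constant.

\begin{lemma}\label{lemma:nest}
Let $A$ be a Borel set, $1\le C<\Phi(A)$, and $\eta>0$. There are a compact set $F$ and $\varrho>0$ such that $\Phi(A\cap F)>C$ and
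\[
v_C(A,Q(x,r))\le\eta\qquad\text{for all }x\in F\text{ and }0<r<\varrho.
\]
\end{lemma}

\begin{proof}
Fix $C<C_1<C_2<\Phi(A)$ and let $\kappa=\kappa(d,C_1,C_2)$. Let $\delta>0$ be a small number, to be chosen below. By Proposition \ref{prop:glue}, there is a cube $R$ with $v_{C_2}(A,R)\le\delta$. Put $\varrho=\ell(R)/4$ and
\[
F=\{x\in\tfrac14R:\ v_C(A,Q(x,r))\le\eta\text{ for all }0<r<\varrho\}.
\]
For fixed $r$ and $\mu\in\D_C$, the ratio $\mu(\frac12Q(x,r)\setminus A)/\mu(Q(x,r))$ is continuous in $x$, because boundaries of cubes are null. Hence $F$ is compact.

Each point of $\frac14R\setminus F$ is the centre of a cube $Q\subset\frac12R$ for which some $\nu_Q\in\D_C$ satisfies $\nu_Q(\frac12Q\setminus A)>\eta\nu_Q(Q)$. By the $5r$-covering theorem, there is a countable disjoint family $\Q$ of such cubes for which the cubes $5Q$ cover $\frac14R\setminus F$.

Let $\mu\in\D_{C_1}$. Lemma \ref{lemma:plant}, applied to $\mu$ and $\Q$, gives $\lambda\in\D_{C_2}$ with $\lambda(R)=\mu(R)$ and
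\[
\kappa\eta\sum_{Q\in\Q}\mu(Q)\le\lambda(\tfrac12R\setminus A)\le\delta\lambda(R)=\delta\mu(R).
\]
We also have $\mu(\frac12R\setminus A)\le\delta\mu(R)$, as $\mu\in\D_{C_2}$. Therefore
\[
\mu\bigl(\tfrac14R\setminus(A\cap F)\bigr)\le\delta\mu(R)+\sum_{Q\in\Q}\mu(5Q)
\le c\,\delta\Bigl(1+\frac1{\kappa\eta}\Bigr)\mu(\tfrac14R),
\]
where $c=c(d,C_1)$. Choose $\delta$ so that $c\delta(1+1/(\kappa\eta))<1$. This choice does not depend on $R$ or $\mu$. Then $\mu(A\cap F)>0$ for all $\mu\in\D_{C_1}$, that is, $\Phi(A\cap F)\ge C_1>C$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:density}. Put $A_0=A$. Given a Borel set $A_{j-1}$ with $\Phi(A_{j-1})>C$, let $F_j$ and $\varrho_j$ be given by Lemma \ref{lemma:nest} with $\eta=1/j$, and put $A_j=A_{j-1}\cap F_j$. Then $\Phi(A_j)>C\ge1$, so $A_j\ne\emptyset$. Since $A_j\subset F_1\cap\dots\cap F_j$, compactness gives a point $x\in\bigcap_jF_j$. For $r<\varrho_j$ we have
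\[
v_C(A,Q(x,r))\le v_C(A_{j-1},Q(x,r))\le1/j.
\]
As $\mu(Q)\le2^dC\mu(\frac12Q)$ for all $\mu\in\D_C$, this shows that $x$ is a $C$-density point of $A$.\hfill$\Box$

\section{Unions and non-measurable sets}\label{sec:further}

\subsection{On unions}

Since there are mutually singular doubling measures (see \cite{kw}), $\R^d$ is a union of two Borel sets neither of which is fat. This cannot happen if one of the sets is closed.

\begin{prop}
If $A\subset\R^d$ is closed and $B\subset\R^d$ is a Borel set, then $\Phi(A\cup B)=\max\{\Phi(A),\Phi(B)\}$.
\end{prop}

\begin{proof}
Only the upper bound needs a proof. Let $\max\{\Phi(A),\Phi(B)\}<C<C'$, and choose $\mu,\nu\in\D_C$ with $\mu(A)=\nu(B)=0$. Given a cube $R$, write the open set $\operatorname{int}(\frac12R)\setminus A$ as the union of a countable family $\Q$ of non-overlapping cubes. Then $\sum_{Q\in\Q}\mu(Q)=\mu(\frac12R)$. Lemma \ref{lemma:plant} with $\nu_Q=\nu|_Q$ gives $\lambda\in\D_{C'}$ such that
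\[
\lambda(R)=\mu(R)\lesssim\sum_{Q\in\Q}\mu(Q)\lesssim\sum_{Q\in\Q}\lambda(\tfrac12Q\setminus B)\le\lambda\bigl(\tfrac12R\setminus(A\cup B)\bigr).
\]
The constants do not depend on $R$, so Proposition \ref{prop:glue} yields $\Phi(A\cup B)\le C'$.
\end{proof}

\subsection{On non-measurable sets}

Fatness makes sense for arbitrary sets, since our measures are outer measures. In that generality, statement (IV) fails. The example combines a projection argument with Bernstein's classical transfinite construction.

\begin{prop}
There is a fat set $A\subset\R$ such that $A\times A$ is not fat.
\end{prop}

\begin{proof}
By \cite{krs}, for each $\varepsilon>0$ there is a doubling measure on $\R$ carried by a Borel set of packing dimension at most $\varepsilon$. Let $\mu_0$ and $S_0$ be such a measure and set for $\varepsilon=1/5$. Then $\mu_0\times\mu_0$ is doubling and is carried by $S_0^2$. The set of directions determined by pairs of distinct points of $S_0^2$ is a locally Lipschitz image of a subset of $S_0^4$. It has Hausdorff dimension at most $4/5$, and so it misses some pair of perpendicular directions. After a rotation, we obtain a doubling measure $\mu$ on $\R^2$ carried by a Borel set $S$ that meets each horizontal and each vertical line at most once. Lines are null for $\mu$, so we may assume that $S$ avoids the diagonal.

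Enumerate the non-empty perfect subsets of $\R$ as $P_\xi$, $\xi<\mathfrak c$. By transfinite induction, choose $a_\xi\in P_\xi$ so that $(a_\xi,a_\zeta)\notin S$ and $(a_\zeta,a_\xi)\notin S$ for all $\zeta<\xi$. This is possible because each $\zeta$ rules out at most two points, while $P_\xi$ has cardinality $\mathfrak c$. Let $A=\{a_\xi:\xi<\mathfrak c\}$. Then $A\times A$ avoids $S$, so $\mu(A\times A)=0$. On the other hand, a Borel set disjoint from $A$ contains no perfect set and is therefore countable. Doubling measures on $\R$ have no atoms, so $A$ is fat.
\end{proof}

\begin{rem}
Theorem \ref{thm:product} says nothing about the single value $C=\min\{\Phi(A),\Phi(B)\}$ when $1<C<\infty$. We do not know whether a product of Borel sets that have positive measure for all of $\D_C$ must have the same property for this exact $C$.
\end{rem}

\begin{thebibliography}{WWW13}

\bibitem[Buc99]{bu} S. M. Buckley. Is the maximal function of a Lipschitz function continuous? \emph{Ann. Acad. Sci. Fenn. Math.}, 24:519--528, 1999.

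\bibitem[BHM01]{bhm} S. M. Buckley, B. Hanson, and P. MacManus. Doubling for general sets. \emph{Math. Scand.}, 88:229--245, 2001.

\bibitem[CS12]{cs} M. Cs\"ornyei and V. Suomala. On Cantor sets and doubling measures. \emph{J. Math. Anal. Appl.}, 393:680--691, 2012.

\bibitem[HWW09]{hww} D. Han, L. Wang, and S. Wen. Thickness and thinness of uniform Cantor sets for doubling measures. \emph{Nonlinearity}, 22:545--551, 2009.

\bibitem[Hei01]{he} J. Heinonen. \emph{Lectures on analysis on metric spaces}. Springer, New York, 2001.

\bibitem[KRS12]{krs} A. K\"aenm\"aki, T. Rajala, and V. Suomala. Existence of doubling measures via generalised nested cubes. \emph{Proc. Amer. Math. Soc.}, 140:3275--3281, 2012.

\bibitem[KW95]{kw} R. Kaufman and J.-M. Wu. Two problems on doubling measures. \emph{Rev. Mat. Iberoamericana}, 11:527--545, 1995.

\bibitem[Oja14]{o} T. Ojala. On $(\alpha_n)$-regular sets. \emph{Ann. Acad. Sci. Fenn. Math.}, 39, 2014.

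\bibitem[OR16]{or} T. Ojala and T. Rajala. A function whose graph has positive doubling measure. \emph{Proc. Amer. Math. Soc.}, 144:733--738, 2016.

\bibitem[ORS12]{ors} T. Ojala, T. Rajala, and V. Suomala. Thin and fat sets for doubling measures in metric spaces. \emph{Studia Math.}, 208:195--211, 2012.

\bibitem[SW98]{sw} S. G. Staples and L. A. Ward. Quasisymmetrically thick sets. \emph{Ann. Acad. Sci. Fenn. Math.}, 23:151--168, 1998.

\bibitem[WWW13]{www} W. Wang, S. Wen, and Z.-Y. Wen. Fat and thin sets for doubling measures in Euclidean space. \emph{Ann. Acad. Sci. Fenn. Math.}, 38:535--546, 2013.

\bibitem[Wu93]{wu} J.-M. Wu. Null sets for doubling and dyadic doubling measures. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 18:77--91, 1993.

\end{thebibliography}

\end{document}
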